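\documentclass[12pt,fleqn]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{clos}
\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\epsilon}
\newcommand{\DS}{\mathcal{D}\cap\mathcal{S}}

\title{A short proof of gradient localisation for degenerate elliptic equations in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G\colon\R^2\to\R^2$ be continuous and strictly monotone, and let $u$ be a Lipschitz solution of $\dv G(\nabla u)=0$ in the unit disc. Lacombe proved that at each point the function $\dist(\nabla u,\DS)$ is either continuous or tends to zero in average, where $\DS$ is the set on which ellipticity fails both from below and from above. We give a short proof of this theorem which relies only on textbook results. The proof shows in addition that the first alternative always holds, as conjectured by Lacombe and Lamy.
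\end{abstract}

\section{Introduction}

\subsection{Main result}

We study Lipschitz weak solutions $u\colon B_1\subset\R^2\to\R$ of
\begin{equation}\label{eq:main}
\dv G(\nabla u)=0,
\end{equation}
where the field $G\colon\R^2\to\R^2$ is continuous and strictly monotone:
\[
\langle G(\xi)-G(\zeta),\xi-\zeta\rangle>0\qquad\text{whenever }\xi\neq\zeta.
\]
The loss of ellipticity from below and from above is recorded by two closed sets, defined in \cite{LacLam} as
\begin{equation}\label{eq:DS}
\begin{aligned}
\mathcal D&=\bigcap_{\lambda>0}\cl\left\{\xi\in\R^2:\ \liminf_{\zeta\to0}
\frac{\langle G(\xi+\zeta)-G(\xi),\zeta\rangle}{|\zeta|^2}\le\lambda\right\},\\
\mathcal S&=\bigcap_{\lambda>0}\cl\left\{\xi\in\R^2:\ \liminf_{\zeta\to0}
\frac{\langle G(\xi+\zeta)-G(\xi),\zeta\rangle}{|G(\xi+\zeta)-G(\xi)|^2}\le\lambda\right\}.
\end{aligned}
\end{equation}
Solutions are $C^1$ when $\DS$ is finite, but not in general \cite{LacLam}. With no assumption on this set, Lacombe obtained the following result.

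\begin{theorem}[{\cite[Theorem 1.1]{Lac}}]\label{t:average}
Let $G$ be continuous and strictly monotone, and let $u$ be a Lipschitz solution of \eqref{eq:main}. At each $x\in B_1$, either $\dist(\nabla u,\DS)$ is continuous, or
\[
\frac1{|B_\delta|}\int_{B_\delta(x)}\dist(\nabla u(y),\DS)\,dy\to0\qquad\text{as }\delta\to0.
\]
\end{theorem}

The purpose of this note is to give a simple proof. It turns out that the second alternative is never needed.

\begin{theorem}\label{t:main}
Let $G$ be continuous and strictly monotone, let $u$ be a Lipschitz solution of \eqref{eq:main}, and let $H\colon\R^2\to\R$ be continuous and vanish on $\DS$. Then $H(\nabla u)$, defined wherever $u$ is differentiable, extends to a continuous function on $B_1$.
\end{theorem}

Theorem~\ref{t:average} follows by taking $H=\dist(\cdot,\DS)$. (If $\DS$ is empty, every continuous $H$ is allowed and $u$ is $C^1$.) We also recover the description of blow-ups in \cite[Corollary 1.2]{Lac}. A \emph{blow-up limit} of $u$ at $x$ is a locally uniform limit of $(u(x+\delta_j\,\cdot)-u(x))/\delta_j$ for some sequence $\delta_j\to0^+$.

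\begin{corollary}\label{c:blowup}
Let $G$ and $u$ be as above and let $x\in B_1$. Either $u$ is $C^1$ in a neighbourhood of $x$, or every blow-up limit $v$ of $u$ at $x$ satisfies $\nabla v\in\DS$ almost everywhere.
\end{corollary}

\subsection{Related works}

For gradient fields $G$, De Silva and Savin \cite{DSS} proved $C^1$ regularity when $\DS$ is empty or $\mathcal D$ is finite. Lacombe and Lamy \cite{LacLam} treated monotone fields with $\DS$ finite. They conjectured the continuity of $\dist(\nabla u,\DS)$, and proved it when small neighbourhoods of $\DS$ have connected complement. For equations which degenerate on a convex set, results of the same type are due to Santambrogio and Vespri \cite{SV} and to Colombo and Figalli \cite{CF}.

The proof of Theorem~\ref{t:average} in \cite{Lac} has two halves. At Lebesgue points of $\nabla u$, it combines a study of the interiors of $\mathcal D\setminus\mathcal S$ and $\mathcal S\setminus\mathcal D$, a flatness lemma proved with barriers, and an iteration of localisation lemmas along chains of balls. At the other points, it uses a level set lemma from \cite{SV}, Young measures and the conjugate equation. Lamy and Tione \cite{LT} have since shown, by a separation argument for differential inclusions, that $\nabla u$ is continuous on the set where it exists. This gives another route to the first half. For the second half they rely on \cite{Lac}.

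Several of our ingredients come from these works, although we prove all of them. Lemma~\ref{l:jac} is the energy estimate of \cite[Proposition 3.3]{DSS} together with its dual form from \cite[Section 2]{LacLam}. Lemma~\ref{l:degree} is an easy case of a theorem of Hartman and Nirenberg \cite{HN}, which is applied on discs in \cite{LacLam,Lac} following a remark of Lledos. Our approximation is a lighter version of the one in \cite{LacLam}, and Step~1 in Section~\ref{s:loc} is the Courant--Lebesgue argument, as used in \cite{DSS,LacLam}. Finally, the measure $\mu$ below is related to the Monge--Amp\`ere measure of \cite{LT}, which is shown there to concentrate at the origin for blow-up limits.

The comparison with \cite{Lac} is as follows.
\begin{itemize}
\item The new step is to apply the Hartman--Nirenberg property on \emph{annuli}, where the area covered by the gradient is small. One argument then handles all points, and none of the tools listed above for the two halves is needed.
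\item The approximate solutions need only be bounded in $H^1$. No uniform Lipschitz estimate is used.
\item We obtain continuity everywhere. As in \cite{Lac}, the argument is two-dimensional, concerns a zero right-hand side, and gives no modulus of continuity.
\end{itemize}

\subsection{Strategy}

We approximate $u$ by smooth solutions $u_m$ of equations $\dv G_m(\nabla u_m)=0$. The Jacobians of $\nabla u_m$ and $G_m(\nabla u_m)$ have a sign and a divergence structure. The sum of their absolute values therefore converges, along a subsequence, to a locally finite measure $\mu$.

Suppose that $\nabla u$ has two cluster values at $x$, and that one of them, $\xi$, lies outside $\DS$. Fix a small ball around $\xi$ and consider a suitable small annulus around $x$. Either $\nabla u_m$ enters and leaves this ball on many circles, or a degree argument forces $\nabla u_m$ to cover the ball. In both cases the annulus carries a definite amount of mass. This is impossible, because $\mu(B_r(x)\setminus\{x\})\to0$ as $r\to0$. Working on annuli makes a possible atom of $\mu$ at $x$ harmless.

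\subsection{Plan}

Section~\ref{s:prelim} contains the estimates for smooth solutions and the approximation. Section~\ref{s:loc} carries out the argument just described. Theorem~\ref{t:main} and Corollary~\ref{c:blowup} are deduced in Section~\ref{s:cont}.

\section{Preliminary results}\label{s:prelim}

\subsection{Basic definitions and notation}

From now on $G$ and $u$ are as in Theorem~\ref{t:main}, and $|\nabla u|\le M$. For a matrix $P$, we write $|P|$ for its Frobenius norm.

The \emph{cluster set} $\Sigma(x)$ of $\nabla u$ at $x\in B_1$ is the set of all $\xi\in\R^2$ such that
\[
\big|\{y\in B_r(x)\cap B_1:\ |\nabla u(y)-\xi|<\e\}\big|>0\qquad\text{for all }r,\e>0.
\]
It is a closed subset of $\overline B_M$. For every open set $U\supset\Sigma(x)$ there is $r>0$ such that
\begin{equation}\label{eq:usc}
\nabla u\in U\ \text{ a.e.\ in }B_r(x),\qquad \Sigma(y)\subset\overline U\ \text{ for all }y\in B_r(x).
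\end{equation}
Indeed, the compact set $\overline B_M\setminus U$ is covered by finitely many balls, each of which $\nabla u$ avoids almost everywhere near $x$. In particular $\Sigma(x)\ne\emptyset$.

Besides Sard's theorem and the area formula, we use two classical facts.
\begin{itemize}
\item \emph{Brouwer degree} \cite[Chapter 1]{Dei}. Let $\Omega\subset\R^2$ be open and bounded, and let $X$ be an $\R^2$-valued map, smooth near $\overline\Omega$. The degree $\deg(X,\Omega,q)$ is locally constant in $q\in\R^2\setminus X(\partial\Omega)$ and vanishes if $q\notin X(\overline\Omega)$. At a regular value $q$, it is the sum of the signs of $\det\nabla X$ over the preimages of $q$ in $\Omega$.
\item \emph{Uniformly elliptic equations.} Let $F\colon\R^2\to\R^2$ be smooth, with $\nabla F$ bounded and $\langle\nabla F(p)\zeta,\zeta\rangle\ge c|\zeta|^2$ for some $c>0$ and all $p,\zeta$. Then $\dv F(\nabla w)=0$ has a weak solution $w\in u+H^1_0(B_1)$, and $w\in C^\infty(B_1)$. Existence is given by the Minty--Browder method \cite[Section 9.1]{Ev}. Smoothness follows from difference quotients and the De Giorgi--Nash and Schauder estimates \cite[Chapters 6 and 8]{GT}.
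\end{itemize}

\subsection{A priori estimates for smooth solutions}

In this subsection, $F\colon\R^2\to\R^2$ is smooth with $\langle\nabla F(p)\zeta,\zeta\rangle>0$ for all $p$ and all $\zeta\ne0$, and $w\in C^\infty(B_1)$ solves $\dv F(\nabla w)=0$. We set
\begin{equation}\label{eq:J}
\sigma=F(\nabla w),\qquad J=|\det\nabla^2w|+|\det\nabla\sigma|.
\end{equation}
Given $\lambda>0$, we consider two one-sided ellipticity conditions on a matrix $A$:
\begin{align}
\langle A\zeta,\zeta\rangle&\ge\lambda|\zeta|^2&&\text{for all }\zeta\in\R^2,\label{eq:below}\\
\langle A\zeta,\zeta\rangle&\ge\lambda|A\zeta|^2&&\text{for all }\zeta\in\R^2.\label{eq:above}
\end{align}

\begin{lemma}\label{l:jac}
The following properties hold.
\begin{enumerate}
\item[(i)] $\det\nabla^2w<0$ wherever $\nabla^2w\ne0$.
\item[(ii)] At a point where $A=\nabla F(\nabla w)$ satisfies \eqref{eq:below}, we have $\lambda^2|\nabla^2w|^2\le2J$. At a point where it satisfies \eqref{eq:above}, we have $\lambda^2|\nabla\sigma|^2\le2J$.
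\item[(iii)] For every $\varphi\in C_c^\infty(B_1)$,
\[
\int_{B_1}\varphi J\le\|\nabla^2\varphi\|_{L^\infty}\int_{B_1}\big(|\nabla w|^2+|\sigma|^2\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P=\nabla^2w$, so that $\nabla\sigma=AP$ and $\tr(AP)=0$. The assumption on $F$ gives $\tr A>0$ and $\det A>0$. Since $P$ is symmetric and $P^2=(\tr P)P-(\det P)I$,
\begin{equation}\label{eq:CH}
\sum_{k=1}^2\langle APe_k,Pe_k\rangle=\tr(AP^2)=-\tr A\,\det P.
\end{equation}
This proves (i), and therefore also $\det\nabla\sigma=\det A\det P\le0$.

Under \eqref{eq:below}, the operator norm of $A^{-1}$ is at most $1/\lambda$, and \eqref{eq:CH} gives
\[
\lambda|P|^2\le\tr A\,|\det P|=\tr(A^{-1})\,|\det(AP)|\le2J/\lambda.
\]
Under \eqref{eq:above}, the operator norm of $A$ is at most $1/\lambda$, and \eqref{eq:CH} gives
\[
\lambda|AP|^2\le\tr A\,|\det P|\le2J/\lambda.
\]
This proves (ii). Finally, every smooth divergence-free planar field $V$ satisfies
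\[
-2\det\nabla V=\sum_{i,j}\partial_iV_j\,\partial_jV_i=\sum_{i,j}\partial_i\partial_j(V_iV_j).
\]
To get (iii), add these identities for $V=(-\partial_2w,\partial_1w)$ and $V=\sigma$. The left-hand side becomes $2J$. Then multiply by $\varphi$ and integrate by parts twice.
\end{proof}

\begin{lemma}\label{l:degree}
Let $\Omega$ be open with $\overline\Omega\subset B_1$, and let $W\subset\R^2$ be open and connected. If $W$ meets $\nabla w(\Omega)$ but not $\nabla w(\partial\Omega)$, then $W\subset\nabla w(\Omega)$.
\end{lemma}

\begin{proof}
Write $X=\nabla w$ and pick $q\in W\cap X(\Omega)$. If $\nabla X$ vanished on $\Omega\cap X^{-1}(W)$, the nonempty compact set $\{y\in\overline\Omega:X(y)=q\}\subset\Omega$ would be open, which is absurd. By Lemma~\ref{l:jac}(i), $X$ is thus a local diffeomorphism near some point of $\Omega\cap X^{-1}(W)$. By Sard's theorem, $W\cap X(\Omega)$ contains a regular value. The Jacobian is negative at each of its preimages, so the degree at this value is nonzero. The degree is constant on $W$, hence $W\subset X(\Omega)$.
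\end{proof}

\subsection{The approximation}

Let $R=M+1$. Fix $\chi\in C_c^\infty(B_{3R};[0,1])$ equal to $1$ on $B_{2R}$, and a smooth nondecreasing function $\theta$ equal to $0$ on $[0,R]$ and to $1$ on $[2R,\infty)$. Let $\psi_m\ge0$ be a standard mollifier supported in $B_{1/m}$. For $m\ge1$ we define
\[
G_m(p)=\chi(p)\,(G*\psi_m)(p)+L\,\theta(|p|)\,p+\frac pm,
\]
where $L=1+\|\nabla\chi\|_{L^\infty}\|G\|_{L^\infty(B_{3R+1})}$. On $\overline B_R$ we have $G_m(p)=(G*\psi_m)(p)+p/m$, so $G_m\to G$ uniformly there.

The matrices $\chi\nabla(G*\psi_m)$ and $L\theta'(|p|)\,p\otimes p/|p|$ define nonnegative quadratic forms. The matrix $(G*\psi_m)\otimes\nabla\chi$ has norm at most $L$ and vanishes unless $\theta(|p|)=1$. Therefore $\langle\nabla G_m(p)\zeta,\zeta\rangle\ge|\zeta|^2/m$. Moreover $G_m(p)=(L+1/m)p$ outside $B_{3R}$. Hence $\nabla G_m$ is bounded, and
\begin{equation}\label{eq:growth}
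|G_m(p)|\le C(1+|p|),\qquad\langle G_m(p),p\rangle\ge|p|^2-C,
\end{equation}
with $C$ independent of $m$. Let $u_m\in u+H^1_0(B_1)$ be the solution of $\dv G_m(\nabla u_m)=0$. It is smooth in $B_1$.

\begin{lemma}\label{l:approx}
The sequences $\nabla u_m$ and $G_m(\nabla u_m)$ are bounded in $L^2(B_1)$. Along a subsequence, $\nabla u_m\to\nabla u$ almost everywhere.
\end{lemma}

\begin{proof}
Testing the equation of $u_m$ with $u_m-u$ and using \eqref{eq:growth} gives $\int|\nabla u_m|^2\le C'+C'\int|\nabla u_m|$, with $C'$ independent of $m$. The two bounds follow. Next, let
\[
g_m=\langle G_m(\nabla u_m)-G_m(\nabla u),\nabla u_m-\nabla u\rangle\ge0.
\]
Testing both equations with $u_m-u$, we find
\[
\int_{B_1}g_m=\int_{B_1}\langle G(\nabla u)-G_m(\nabla u),\nabla u_m-\nabla u\rangle\to0.
\]
We pass to a subsequence along which $g_m\to0$ almost everywhere. Fix a point $y$ where this holds and where $p=\nabla u(y)$ exists. Suppose that $|\nabla u_m(y)-p|\ge t$ for some $t\in(0,1)$ and infinitely many $m$. Along some of these $m$, the unit vectors $\nu_m$ in the direction of $\nabla u_m(y)-p$ converge to a unit vector $\nu$. By monotonicity of $G_m$,
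\[
g_m(y)\ge\langle G_m(p+t\nu_m)-G_m(p),t\nu_m\rangle\to\langle G(p+t\nu)-G(p),t\nu\rangle>0,
\]
a contradiction.
\end{proof}

The next lemma says that $G_m$ inherits the one-sided ellipticity of $G$.

\begin{lemma}\label{l:ellip}
Let $\xi\in\overline B_M$. If $\xi\notin\mathcal D$, there are $\lambda>0$ and $\eta\in(0,1/3)$ such that, for all large $m$, the matrix $\nabla G_m(p)$ satisfies \eqref{eq:below} for every $p\in\overline B_{2\eta}(\xi)$. If $\xi\notin\mathcal S$, the same holds with \eqref{eq:above}.
\end{lemma}

\begin{proof}
Choose $\lambda\in(0,1/2)$ and $\eta\in(0,1/3)$ such that the relevant lower limit in \eqref{eq:DS} exceeds $2\lambda$ at every point of $B=B_{3\eta}(\xi)\subset B_R$. Fix $\zeta\neq0$ and define, according to the case,
\[
K=\{z:\langle z,\zeta\rangle\ge2\lambda|\zeta|^2\}\qquad\text{or}\qquad K=\{z:\langle z,\zeta\rangle\ge2\lambda|z|^2\}.
\]
This is a closed half-plane or a closed disc, so it is convex. For each $p\in B$, the inclusion
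\begin{equation}\label{eq:K}
G(p+t\zeta)-G(p)\in tK
\end{equation}
holds for all small $t\ge0$. In fact it holds for every $t>0$ with $p+t\zeta\in B$. To see this, let $t_0$ be the largest number in $[0,t]$ for which it holds. If $t_0<t$, the inclusion for small increments $s$ at the point $p+t_0\zeta$, together with $t_0K+sK=(t_0+s)K$, contradicts maximality.

Now let $p\in\overline B_{2\eta}(\xi)$ and $m>2/\eta$. We average \eqref{eq:K} against $\psi_m$, divide by $t$ and let $t\to0$. This shows that $z=\nabla(G*\psi_m)(p)\zeta$ belongs to $K$. Since $\nabla G_m(p)\zeta=z+\zeta/m$, we obtain \eqref{eq:below} in the first case. In the second case,
\[
\langle z+\zeta/m,\zeta\rangle\ge2\lambda\big(|z|^2+|\zeta/m|^2\big)\ge\lambda|z+\zeta/m|^2,
\]
which is \eqref{eq:above}.
\end{proof}

\section{Localisation result}\label{s:loc}

\begin{proposition}\label{p:loc}
For every $x\in B_1$, the set $\Sigma(x)$ is a single point or is contained in $\DS$.
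\end{proposition}

\begin{proof}
Let $J_m$ be the function \eqref{eq:J} associated with $G_m$ and $u_m$. By Lemmas~\ref{l:jac}(iii) and~\ref{l:approx}, it is bounded in $L^1_{\rm loc}(B_1)$. We fix a subsequence along which $\nabla u_m\to\nabla u$ almost everywhere and $J_m\,dy$ converges weakly-$*$ to a Radon measure $\mu$ on $B_1$.

Assume by contradiction that $\Sigma(x)$ contains two distinct points $\xi,\xi'$ with $\xi\notin\DS$. Take $\lambda,\eta$ from Lemma~\ref{l:ellip}, using its first case if $\xi\notin\mathcal D$ and its second case otherwise. Decrease $\eta$ so that $2\eta<|\xi-\xi'|$. The sets
\[
W=B_\eta(\xi),\qquad W'=\R^2\setminus\overline B_{2\eta}(\xi)
\]
are open and connected, and they contain $\xi$ and $\xi'$ respectively. We write $\Gamma_s=\partial B_s(x)$, and only consider circles contained in $B_1$.

\medskip
\noindent\textbf{Step 1.} \emph{There is $c>0$ such that, for all large $m$ and all $s$,}
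\begin{equation}\label{eq:circle}
\nabla u_m(\Gamma_s)\text{ meets both }W\text{ and }W'\quad\Longrightarrow\quad\int_{\Gamma_s}J_m\,d\mathcal H^1\ge\frac cs.
\end{equation}

Let $\Phi_m$ be the identity if $\xi\notin\mathcal D$, and $\Phi_m=G_m$ otherwise. On $\overline B_{2\eta}(\xi)$, these maps converge uniformly to the identity or to $G$, both of which are continuous and injective. Hence there is $d>0$ such that, for large $m$,
\[
|\Phi_m(p)-\Phi_m(q)|\ge d\qquad\text{whenever }|p-\xi|=\eta\text{ and }|q-\xi|=2\eta.
\]
A circle as in \eqref{eq:circle} contains an arc $\gamma$ along which $|\nabla u_m-\xi|$ goes from $\eta$ to $2\eta$ while staying in $[\eta,2\eta]$. On this arc, Lemmas~\ref{l:ellip} and~\ref{l:jac}(ii) give $\lambda^2|\nabla(\Phi_m(\nabla u_m))|^2\le2J_m$. By the Cauchy--Schwarz inequality,
\[
d^2\le\left(\int_\gamma|\nabla(\Phi_m(\nabla u_m))|\,d\mathcal H^1\right)^2\le\frac{4\pi s}{\lambda^2}\int_{\Gamma_s}J_m\,d\mathcal H^1.
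\]
This is \eqref{eq:circle} with $c=\lambda^2d^2/(4\pi)$.

\medskip
\noindent\textbf{Step 2.} \emph{Let $\kappa=\min(\pi\eta^2,c\log2)$. Whenever $\overline B_{2r}(x)\subset B_1$,}
\begin{equation}\label{eq:mass}
\mu\big(\overline B_{2r}(x)\setminus\{x\}\big)\ge\kappa.
\end{equation}

Since $\xi\in\Sigma(x)$, there is $a\in B_r(x)\setminus\{x\}$ with $\nabla u_m(a)\to\nabla u(a)\in W$. Set $\rho=|a-x|/2$. Since $\xi'\in\Sigma(x)$, there is $b\in B_\rho(x)$ with $\nabla u_m(b)\to\nabla u(b)\in W'$. Consider the compact annulus
\[
E=\overline B_{2r}(x)\setminus B_\rho(x),
\]
which does not depend on $m$. Take $m$ so large that \eqref{eq:circle} holds, $\nabla u_m(a)\in W$ and $\nabla u_m(b)\in W'$.

For $s\in(\rho,2r)$, the set $\nabla u_m(B_s(x))$ meets $W'$. Being bounded, it does not contain $W'$. By Lemma~\ref{l:degree}, $\nabla u_m(\Gamma_s)$ meets $W'$ for every such $s$. There are now two cases.
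\begin{itemize}
\item There exist $s\in(\rho,2\rho)$ and $t\in(r,2r)$ such that $\nabla u_m(\Gamma_s\cup\Gamma_t)$ does not meet $W$. The open annulus $\Omega\subset E$ between these two circles contains $a$. Lemma~\ref{l:degree} gives $W\subset\nabla u_m(\Omega)$, and by the area formula
\[
\int_EJ_m\ge\int_\Omega|\det\nabla^2u_m|\ge|W|=\pi\eta^2.
\]
\item Otherwise, $\nabla u_m(\Gamma_s)$ meets $W$ for all $s\in(\rho,2\rho)$, or for all $s\in(r,2r)$. Integrating \eqref{eq:circle} over that interval gives $\int_EJ_m\ge c\log2$.
\end{itemize}
As $E$ is compact, $\mu(E)\ge\limsup_m\int_EJ_m\ge\kappa$, which proves \eqref{eq:mass}.

\medskip
The sets $\overline B_{2r}(x)\setminus\{x\}$ have finite $\mu$-measure and decrease to the empty set as $r\to0$. Their measure therefore tends to $0$. This contradicts \eqref{eq:mass}, since $\kappa$ does not depend on $r$.
\end{proof}

\section{Continuity and blow-ups}\label{s:cont}

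Clearly $\nabla u(x)\in\Sigma(x)$ at Lebesgue points of $\nabla u$, and this is enough to produce a continuous representative of $H(\nabla u)$. The following standard compactness argument lets us treat all differentiability points, and blow-ups as well.

\begin{lemma}\label{l:blowup}
Every blow-up limit $v$ of $u$ at $x$ satisfies $\nabla v\in\Sigma(x)$ almost everywhere. In particular, $\nabla u(x)\in\Sigma(x)$ if $u$ is differentiable at $x$.
\end{lemma}

\begin{proof}
Let $v_j=(u(x+\delta_j\,\cdot)-u(x))/\delta_j\to v$ locally uniformly, and let $0\le\varphi\in C_c^\infty(\R^2)$. For large $j$, the function $v_j$ solves \eqref{eq:main} near the support of $\varphi$. Testing with $\varphi(v_j-v)$ gives
\begin{align*}
&\int\varphi\,\langle G(\nabla v_j)-G(\nabla v),\nabla v_j-\nabla v\rangle\\
&\qquad=-\int(v_j-v)\langle G(\nabla v_j),\nabla\varphi\rangle-\int\varphi\,\langle G(\nabla v),\nabla v_j-\nabla v\rangle.
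\end{align*}
The right-hand side tends to $0$, because $|\nabla v_j|\le M$ and $\nabla v_j\rightharpoonup\nabla v$ in $L^2_{\rm loc}$. By strict monotonicity, a subsequence of $\nabla v_j$ converges to $\nabla v$ almost everywhere in $\{\varphi>0\}$. On the other hand, $\dist(\nabla v_j,\Sigma(x))\to0$ almost everywhere by \eqref{eq:usc}. Since $\varphi$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:loc}, $H$ takes a single value $h(x)$ on each set $\Sigma(x)$. Applying \eqref{eq:usc} with $U=\{|H-h(x)|<\e\}$ shows that $|h(y)-h(x)|\le\e$ for $y$ near $x$. Thus $h$ is continuous on $B_1$. By Lemma~\ref{l:blowup}, $h=H(\nabla u)$ wherever $u$ is differentiable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:blowup}]
If $\Sigma(x)\subset\DS$, Lemma~\ref{l:blowup} gives the second alternative. Otherwise $\Sigma(x)$ is a single point outside the closed set $\DS$. By \eqref{eq:usc} and Proposition~\ref{p:loc}, $\Sigma(y)$ is then a single point $g(y)$ for all $y$ near $x$, and $g$ is continuous by \eqref{eq:usc}. Since $\nabla u=g$ almost everywhere near $x$, the function $u$ is $C^1$ there.
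\end{proof}

\end{document}
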